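\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{On Optimal Bounds for the Critical Coupling\\ of the Kuramoto Model on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much algebraic connectivity is needed to guarantee a stable phase-locked state in a Kuramoto network of arbitrary topology. Let $\Omega_k$ be the sum of the $k$ largest centered natural frequencies, $\rho$ their spread, and $F=\sum_k(\sqrt{\Omega_k}-\sqrt{\Omega_{k-1}})^2$. We prove that such a state exists when $K\lambda_2/N>\min\{F,\,F/\pi+2\rho\}$. For every frequency vector this is optimal up to an additive term $O(\rho\ln(2F/\rho))$, even among unweighted graphs. For frequencies in $[-1,1]$ the worst-case threshold is $(\ln N)/(2\pi)+O(\ln\ln N)$, whereas Euclidean bounds give order $\sqrt N$. We also show that the linear test of D\"orfler, Chertkov and Bullo underestimates the critical coupling of a weighted graph by a factor of at most $(1+o(1))(N/24\pi)^{1/3}$, and that this factor is attained. This disproves their conjecture that the test is always exact up to a constant close to one.
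\end{abstract}

\section{Background and introduction}

Generators in a power grid, pacemaker cells and distributed clocks must all settle on a common frequency through local interactions. The standard model of this behavior is Kuramoto's \cite{Kur}, whose history is told in \cite{Str}. For a finite network, the first question is how strong the coupling must be for a stable locked state to exist.

Jadbabaie, Motee and Barahona \cite{JMB} approached this question on arbitrary graphs by comparing the algebraic connectivity with the Euclidean norm of the natural frequencies. D\"orfler and Bullo \cite{DB1,DB2} refined the Euclidean conditions, and Ling \cite{Ling} treated dense graphs. A Euclidean norm, however, typically grows like $\sqrt N$ for $N$ bounded frequencies.

A second line of work starts from the linearized equations. D\"orfler, Chertkov and Bullo \cite{DCB} proposed testing whether all linearized phase differences across edges are below a constant $c$. They showed that $c=1$ is valid for several classes of graphs, though not for all, and conjectured that the right constant is always close to one. Rigorous versions of the test use further information, such as the norm of the cutset projection \cite{JB} or a residual in the cycle space \cite{NC,Bac}. For a given network, states whose phase differences stay below $\pi/2$ across edges can also be computed directly \cite{JHSB,Che}.

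This paper finds the asymptotically optimal form of both the spectral condition and the linear test. In each case the optimal constant requires stable states with phase differences beyond $\pi/2$.

\section{Model description}

We study $N$ oscillators governed by
\begin{equation}\label{model}
\dot\theta_i=\omega_i-\kappa\sum_{j=1}^N a_{ij}\sin(\theta_i-\theta_j),\qquad \kappa=\frac KN>0 .
\end{equation}
The weights $a_{ij}=a_{ji}\ge0$ define a connected graph, called \emph{unweighted} if all $a_{ij}\in\{0,1\}$. Let $\lambda_2$ be its algebraic connectivity, and put
\[
\Lambda=\kappa\lambda_2=K\lambda_2/N .
\]
In a rotating frame we have $\sum_i\omega_i=0$, and we assume $\omega\neq0$. States that differ by a common rotation are identified, and stability is meant in the sense of Lyapunov. The \emph{critical coupling} $K_L$ is the infimum of the numbers $K_0$ such that a stable fixed point exists for all $K>K_0$. Our lower bounds exclude stable fixed points on a whole interval $(0,K_0]$, so they also apply to the smallest coupling at which one exists.

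Theorem~2 of \cite{JMB} gives the threshold
\begin{equation}\label{old}
\Lambda\ge\frac{\pi^2}{4}\,\frac{\lambda_{\max}}{\lambda_2}\,\|\omega\|_2
\end{equation}
for a stable fixed point that is unique in a region around synchrony. Here $\lambda_{\max}$ is the largest Laplacian eigenvalue. That theorem also asserts existence for $K\ge2\sqrt N\|\omega\|_2/\lambda_2$, but this part fails as stated. For the complete graph with $\omega=(1,-1,0,\dots,0)$ it reads $K\ge\sqrt{8/N}$, while the first oscillator cannot lock unless $K>1$.

Our aim is to find the smallest function of $\omega$ that can replace the right side of \eqref{old}. Let $\Omega_k$ be the sum of the $k$ largest frequencies. Thus $\Omega_0=\Omega_N=0$, and $\Omega_k>0$ otherwise. Define
\begin{equation}\label{defF}
x_k=\sqrt{\Omega_k}-\sqrt{\Omega_{k-1}},\qquad F=\sum_{k=1}^N x_k^2,\qquad \rho=\omega_{\max}-\omega_{\min}.
\end{equation}
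Theorems~\ref{upper} and~\ref{lower} show that the answer is $F/\pi$ to leading order. Theorem~\ref{flow} treats the linear test.

\section{Graph theoretical formulation}

Let $B$ be the incidence matrix for some orientation of the graph and $A$ the diagonal matrix of edge weights. The Laplacian is $L=BAB^T$, and $L^\#$ denotes its generalized inverse. We regard $\theta$ as a real vector and write $D(\theta)=\max_i\theta_i-\min_i\theta_i$. As in \cite{VHW}, the model is the gradient flow $\dot\theta=-\nabla E$ of
\[
E(\theta)=-\omega^T\theta-\kappa\sum_{i<j}a_{ij}\cos(\theta_i-\theta_j).
\]
The Hessian $H$ of $E$ satisfies $v^THv=\kappa\sum_{i<j}a_{ij}\cos(\theta_i-\theta_j)(v_i-v_j)^2$. A fixed point is exponentially stable if $H$ is positive definite on $\one^\perp$. We also use a theorem of Absil and Kurdyka \cite{AK}: an equilibrium of the gradient flow of a real analytic function is stable if and only if it is a local minimum of that function.

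Let $S$ be a set of vertices. Summing \eqref{model} over $S$ shows that every fixed point satisfies
\begin{equation}\label{cutsin}
\sum_{i\in S}\omega_i=\kappa\sum_{i\in S,\ j\notin S}a_{ij}\sin(\theta_i-\theta_j).
\end{equation}
Evaluating $H$ on the indicator of $S$ shows that every stable fixed point also satisfies
\begin{equation}\label{cutcos}
\sum_{i\in S,\ j\notin S}a_{ij}\cos(\theta_i-\theta_j)\ge0 .
\end{equation}
Suppose that only two edges leave $S$, both of weight $a$, and that they join a single vertex of $S$ to vertices $p$ and $p'$. Then \eqref{cutsin} gives
\begin{equation}\label{probe}
\Big|\sum_{i\in S}\omega_i\Big|\le2\kappa a\,\Big|\cos\frac{\theta_p-\theta_{p'}}2\Big| .
\end{equation}
We call such a set a \emph{probe}. It cannot lock when $p$ and $p'$ are too close to antipodal.

To estimate $F$, divide the nonzero frequencies into a positive and a negative \emph{arm}. In either arm, let $u_1\ge u_2\ge\cdots$ be the absolute values and $U_k$ their partial sums. Then $F$ is the sum, over both arms, of the terms $(\sqrt{U_k}-\sqrt{U_{k-1}})^2$. The first term of an arm equals $u_1$. For $k\ge2$, the Cauchy--Schwarz inequality gives
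\begin{equation}\label{term}
(\sqrt{U_k}-\sqrt{U_{k-1}})^2=\Big(\int_{U_{k-1}}^{U_k}\frac{dt}{2\sqrt t}\Big)^2\le\frac{u_k}4\ln\frac{U_k}{U_{k-1}}\le\frac{u_k}4\ln\frac k{k-1}\le\frac{u_k}k .
\end{equation}
In particular,
\begin{equation}\label{Flog}
\rho\le F\le\rho\,\big(1+\tfrac14\ln N\big).
\end{equation}

\section{The case of small phase differences}

The role of $F$ is easiest to see in the linear equation $L\theta=\omega$. We order the vertices by phase and consider the flow out of each level set. This device is classical in elliptic theory \cite{Tal}. For logarithmic bounds on electrical flows in expanders, see \cite{KM,FKGS}.

\begin{proposition}\label{linear}
Every connected weighted graph satisfies $\lambda_2\,D(L^\#\omega)\le F$. If no frequency vanishes, equality holds for some weighted path.
\end{proposition}

\begin{proof}
Let $\theta=L^\#\omega$, labelled so that $\theta_1\ge\dots\ge\theta_N$. Put $\delta_k=\theta_k-\theta_{k+1}$ and $D=D(\theta)$. Define $\hat g\perp\one$ by $\hat g_k-\hat g_{k+1}=\delta_k/\sqrt{\Omega_k}$. Summation by parts gives $x^T\hat g=D$, so
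\begin{equation}\label{test}
\|\hat g\|_2^2\ge D^2/F .
\end{equation}
By Cauchy--Schwarz, $(\hat g_i-\hat g_j)^2\le(\theta_i-\theta_j)\sum_{i\le k<j}\delta_k/\Omega_k$ for $i<j$. Hence
\[
\lambda_2\|\hat g\|_2^2\le\hat g^TL\hat g\le\sum_{k<N}\frac{\delta_k}{\Omega_k}\sum_{i\le k<j}a_{ij}(\theta_i-\theta_j)=\sum_{k<N}\frac{\delta_k}{\Omega_k}\sum_{i\le k}\omega_i\le D .
\]
Together with \eqref{test}, this proves the inequality.

If no frequency vanishes, concavity of $\Omega_k$ and strict concavity of the square root make $x_k$ strictly decreasing. Place the frequencies in decreasing order along the path with weights $a_{k,k+1}=\sqrt{\Omega_k}/(x_k-x_{k+1})$. Then $Lx=x$. For $u,v\perp\one$ we have
\begin{equation}\label{inner}
u^Tv=\frac1N\sum_{i<j}(u_i-u_j)(v_i-v_j).
\end{equation}
So replacing the increments $v_k-v_{k+1}$ by their absolute values, and recentering, does not increase the Rayleigh quotient of a path. Thus $\lambda_2$ has a nonincreasing eigenvector. By \eqref{inner} it is not orthogonal to $x$, whence $\lambda_2=1$. Finally, $\delta_k=\Omega_k/a_{k,k+1}=\sqrt{\Omega_k}(x_k-x_{k+1})$, and these numbers sum to $F$.
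\end{proof}

\begin{remark}\label{euclid}
On this path $F=D(L^\#\omega)\le\sqrt2\|L^\#\omega\|_2\le\sqrt2\|\omega\|_2$. By continuity, $F\le\sqrt2\|\omega\|_2$ for all $\omega$. Two oscillators lock only if $\Lambda\ge\sqrt2\|\omega\|_2$. Therefore every valid condition of the form $\Lambda>c\|\omega\|_2$ implies $\Lambda>F$, and so does \eqref{old}.
\end{remark}

\section{Bound for the spread of the phases}

In the nonlinear model, an edge whose phase difference is near $\pi$ carries almost no flow. We choose a test vector that gives such edges little weight. Keep the labelling $\theta_1\ge\dots\ge\theta_N$, and let $J=\{k:\delta_k>0\}$. Call $\theta$ \emph{admissible} if
\begin{equation}\label{adm}
\kappa\sum_{i\le k<j}a_{ij}\sin(\theta_i-\theta_j)\le\Omega_k\qquad\text{for all }k\in J .
\end{equation}
Fixed points are admissible by \eqref{cutsin}. So is any minimizer of $E$ on a set $\{\theta:D(\theta)\le D_0\}$. Indeed, for $k\in J$, lowering $\theta_1,\dots,\theta_k$ slightly respects the constraint. The derivative of $E$ in this direction is therefore nonnegative, and it equals $\sum_{i\le k}\omega_i$ minus the left side of \eqref{adm}.

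\begin{lemma}\label{key}
If $\theta$ is admissible and $0<D=D(\theta)<\pi$, then some $\phi\in(0,D]$ satisfies
\[
\Lambda\sin\phi\le\min\{F\phi/D,\ 2\rho\}.
\]
\end{lemma}

\begin{proof}
Let $V$ be the space of vectors $g\perp\one$ with $g_k=g_{k+1}$ for $k\notin J$. Let $\mu>0$ be the minimum of
\[
Q(g)=\sum_{k\in J}\frac{\Omega_k}{\delta_k}(g_k-g_{k+1})^2
\]
over unit vectors in $V$. The vector $\hat g$, defined from the $\delta_k$ as before, lies in $V$, satisfies \eqref{test}, and has $Q(\hat g)=D$. Hence $\mu\le F/D$.

By \eqref{inner}, there is a nonincreasing unit minimizer $g$. For $k\in J$ put $s_k=(g_k-g_{k+1})/\delta_k$. Testing the eigenvalue equation against the centered indicator of $\{1,\dots,k\}$ gives
\[
\Omega_ks_k=\mu\sum_{i\le k}g_i=-\mu\sum_{i>k}g_i .
\]
We have $\Omega_k\le k\omega_{\max}$ and $\Omega_k\le(N-k)|\omega_{\min}|$. It follows that
\begin{equation}\label{slope}
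s_k\ge\mu\max\{t/\omega_{\max},\ t/\omega_{\min}\}\qquad\text{for all }t\in[g_{k+1},g_k].
\end{equation}

For $i<j$, write $\phi_{ij}=\theta_i-\theta_j$ and
\[
I_{ij}=\sum_{k\in J,\ i\le k<j}s_k^2\delta_k=\sum_{k\in J,\ i\le k<j}s_k(g_k-g_{k+1}).
\]
Cauchy--Schwarz gives $(g_i-g_j)^2\le\phi_{ij}I_{ij}$. On the other hand, \eqref{slope} gives
\[
I_{ij}\ge\mu\int_{g_j}^{g_i}\max\Big\{\frac t{\omega_{\max}},\frac t{\omega_{\min}}\Big\}\,dt\ge\frac{\mu(g_i-g_j)^2}{2\rho}.
\]
If $g_i$ and $g_j$ have the same sign, the last step uses $|g_i^2-g_j^2|\ge(g_i-g_j)^2$. Otherwise it uses $g_i^2/\omega_{\max}+g_j^2/|\omega_{\min}|\ge(g_i-g_j)^2/\rho$. Combining the two estimates,
\[
\mu(g_i-g_j)^2\le\min\{F\phi_{ij}/D,\ 2\rho\}\,I_{ij}.
\]

Suppose the lemma fails. Then $\mu(g_i-g_j)^2\le\Lambda I_{ij}\sin\phi_{ij}$ for all $i<j$. The inequality is strict when $g_i\ne g_j$, which happens on at least one edge. By \eqref{adm},
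\[
\mu\Lambda\le\mu\kappa\,g^TLg<\Lambda\sum_{k\in J}s_k^2\delta_k\;\kappa\!\!\sum_{i\le k<j}\!\!a_{ij}\sin\phi_{ij}\le\Lambda Q(g)=\Lambda\mu ,
\]
a contradiction.
\end{proof}

\section{Bounds for the critical coupling}

\subsection{Existence and uniqueness of stable fixed points}

Lemma~\ref{key} keeps a constrained minimizer of $E$ away from the constraint, which yields the main theorem.

\begin{theorem}\label{upper}
Consider \eqref{model} on any connected weighted graph.
\begin{enumerate}
\item[(i)] If $\Lambda>F$, there is exactly one fixed point with $D(\theta)\le\pi/2$. It satisfies $D(\theta)\le\arcsin(F/\Lambda)$ and is exponentially stable, with linearized rate at least $\sqrt{\Lambda^2-F^2}$.
\item[(ii)] If $\Lambda>F/\pi+2\rho$, there is a stable fixed point with $D(\theta)\le\gamma:=F/(\Lambda-\rho)$.
\item[(iii)] If $\Lambda\ge F/\pi+3\rho^{1/3}F^{2/3}$, the fixed point in (ii) is exponentially stable, and it is the only fixed point with $D(\theta)<\pi-\arcsin(2\rho/\Lambda)$.
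\end{enumerate}
In particular,
\[
K_L\le\frac N{\lambda_2}\,\min\Big\{F,\ \frac F\pi+2\rho\Big\}.
\]
\end{theorem}

\begin{proof}
(i) The function $\sin\phi/\phi$ decreases on $(0,\pi)$. So by Lemma~\ref{key}, every admissible $\theta$ with $D\le\pi/2$ has $\Lambda\sin D\le F$. A minimizer of $E$ on the compact set $\{\theta\perp\one:D\le\pi/2\}$ is therefore interior, and hence a fixed point. All fixed points in this set lie in the convex set $\{D\le\arcsin(F/\Lambda)\}$. There $H\succeq\sqrt{\Lambda^2-F^2}\,I$ on $\one^\perp$, which gives uniqueness and the rate.

(ii) Let $\beta=\arcsin(2\rho/\Lambda)$. The function $1/\sin t-1/t$ increases on $(0,\pi/2]$ to $1-2/\pi<1/2$. Hence $\beta\le2\rho/(\Lambda-\rho)$, and
\[
\gamma+\beta\le\frac{F+2\rho}{\Lambda-\rho}<\pi .
\]
Let $\theta$ be admissible with $0<D<\pi-\beta$. The angle $\phi$ of Lemma~\ref{key} satisfies $\sin\phi\le\sin\beta$, so $\phi\le\beta$. Therefore
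\begin{equation}\label{gap}
D\le\frac F\Lambda\,\frac\phi{\sin\phi}\le\frac{F\beta}{2\rho}\le\gamma .
\end{equation}
Choose $D_0\in(\gamma,\pi-\beta)$ and minimize $E$ on $\{\theta\perp\one:D\le D_0\}$. By \eqref{gap} the minimizer is interior. It is thus a local minimum of $E$, that is, a stable fixed point.

(iii) Put $z=(\rho/F)^{1/3}\le1$. The hypothesis implies that of (ii), and also $\Lambda-\rho\ge F(1/\pi+2z)$. Since $\cos(\gamma/2)\ge1-\gamma/\pi\ge2z/(1/\pi+2z)$, we obtain
\[
\Lambda\cos^3(\gamma/2)\ge\frac{8\rho}{(1/\pi+2z)^2}>\rho .
\]

Let $s\in[0,1]$, and let $\theta$ be a fixed point for the frequencies $s\omega$ with $D<\pi-\beta$. It is admissible for $\omega$, so $D\le\gamma$. Rotate it so that $|\theta_i|\le\gamma/2$, and put $c_i=\cos\theta_i$ and $t_i=\tan\theta_i$. From $\cos\phi_{ij}=c_ic_j(1+t_it_j)$ and $\sin\phi_{ij}=c_ic_j(t_i-t_j)$ we get
\[
\cos\phi_{ij}\,(v_i-v_j)^2+\sin\phi_{ij}\,(t_iv_i^2-t_jv_j^2)=c_ic_j\big[(v_i-v_j)^2+(t_iv_i-t_jv_j)^2\big].
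\]
Multiply by $\kappa a_{ij}$, sum over $i<j$, and use the fixed point equation. For a unit vector $v\perp\one$ this gives
\[
v^THv\ge\Lambda\cos^2(\gamma/2)-s\sum_i\omega_it_iv_i^2\ge\Lambda\cos^2(\gamma/2)-\frac\rho{\cos(\gamma/2)}>0 .
\]
All these fixed points are thus exponentially stable and nondegenerate. They lie in the compact subset $\{D\le\gamma\}$ of the open set $\{D<\pi-\beta\}\subset\one^\perp$. By the implicit function theorem, their number does not depend on $s$. For $s=0$, applying \eqref{cutsin} to the vertices of largest phase shows that the only one is the synchronized state.
\end{proof}

\subsection{Optimality for every frequency vector}

We now imitate the extremal path of Proposition~\ref{linear} by an unweighted graph. Probes will destroy every stable fixed point once the total phase drop reaches $\pi$.

\begin{theorem}\label{lower}
There is an absolute constant $C$ with the following property. For every $N$ and every $\omega$ with $F\ge C\rho$, there is a connected unweighted graph on the $N$ oscillators that has no stable fixed point whenever
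\[
\Lambda\le F/\pi-C\rho\ln(F/\rho).
\]
There is also a connected weighted graph that has no fixed point at all in this range.
\end{theorem}

\begin{proof}
Scale so that $\|\omega\|_\infty=1$. Then $1<\rho\le2$, and we may assume that $F$ is large. All implied constants are absolute.

\emph{Step 1: choice of scale.} Let $w_k$ be the $k$th largest of the numbers $|\omega_i|$, with $w_k=0$ for $k>N$. In each arm $u_k\le w_k$. Let $M$ be the least positive integer with $Mw_{M^{10}}\ge F$. If there were none, then
\begin{equation}\label{decay}
w_k\le\min\{1,\ 2Fk^{-1/10}\}
\end{equation}
would hold for all $k$. By \eqref{term} this would give $F\le2\sum_kw_k/k=O(\ln F)$, which is false. So $M$ exists, $M\ge F$, and by minimality \eqref{decay} holds for $k\le M^{10}$. Put
\[
T=M^{10},\qquad\eta=M^{-2},\qquad w=w_T\in[F/M,\ 2F/M].
\]

In each arm, the terms of $F$ with $k\le T$ sum to $O(\ln F)$ by \eqref{decay}. By \eqref{term}, those with $k>T$ and $U_k\le4T$ sum to at most
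\[
\tfrac14u_T\ln(4T/u_T)\le w\ln(4T)+1=O(\ln F).
\]
These terms cannot account for all of $F$. Hence the common total $\Omega_*$ of the two arms exceeds $4T$. After replacing $(\omega,\theta)$ by $(-\omega,-\theta)$ if necessary, at least $T/2$ frequencies are $\ge w$.

\emph{Step 2: blocks.} Let $q\ge1$ be the largest integer with $Te^{q\eta}\le\Omega_*/2$. In each arm, for $0\le b\le q$, let $k_b$ be the least $k$ with $U_k\ge Te^{b\eta}$. Then $k_0\ge T$, $U_{k_b}=Te^{b\eta}+O(1)$, and the arm has more than $k_q$ vertices.

For $1\le b\le q$, \emph{block} $b$ consists of the indices $k_{b-1}<k\le k_b$. Let $m_b$ be its size, $\sigma_b$ the sum of its $u_k$, and $\bar u_b=\sigma_b/m_b\le w$. Then $\sigma_b=\eta U_{k_b}(1+O(\eta))$ and $m_b\ge\sigma_b\ge M^8/2$. Since $U_{k_b}\ge k_b\bar u_b$,
\begin{equation}\label{growth}
k_b\le(1+O(\eta))\,m_b/\eta .
\end{equation}
Define the \emph{length} of the block by
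\[
d_b=\frac{2U_{k_b}}{m_b}=\frac{2\bar u_b}\eta\,(1+O(\eta))\le3wM^2 .
\]

A term of $F$ in block $b$ equals $(1+O(\eta))u_k^2/(4U_{k_b})$. Over this block, $\bar u_b\sigma_b\le\sum u_k^2\le\bar u_{b-1}\sigma_b$, where $\bar u_0=w$. So, up to factors $1+O(\eta)$, the block contributes between $\eta\bar u_b/4$ and $\eta\bar u_{b-1}/4$ to $F$. The terms with $k\le k_0$ contribute $O(\ln F)$ by Step 1, and those with $k>k_q$ contribute $O(1)$ by \eqref{term}. Summing over both arms gives $\frac\eta4\sum\bar u_b=F+O(\ln F)$. The total length of all blocks is therefore
\begin{equation}\label{length}
\Sigma=8M^4\big(F+O(\ln F)\big)\le9wM^5 .
\end{equation}

\emph{Step 3: the graph.} Among the vertices that are not in the first $k_q$ of either arm, choose a root $o$ and join the others to it. In each arm, call the last vertex of block $b$ the \emph{hub} $h_b$, and set $h_{q+1}=o$. The other $m_b-1$ vertices of the block are \emph{connectors}. Join each of them to $h_b$ and $h_{b+1}$. With superscripts denoting the arms, the hubs form a chain
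\[
h_1^+,\dots,h_q^+,\ o,\ h_q^-,\dots,h_1^- ,
\]
whose links have lengths $d_b$.

Walk along this chain from $h_1^+$. Mark a hub whenever the length covered since the previous mark, or since the start, is at least $3wM^2$. Mark $h_1^-$ as well. Each stretch so formed has length at most $6wM^2$, and by \eqref{length} there are at most $4M^3$ marks.

For each marked hub, form a star on $25M^2$ vertices of frequency at least $w$. Take these stars disjointly from the first $k_0$ vertices of the positive arm, which is possible because $100M^5\le T/2$. Join the center of each star to $h_1^+$ and to its marked hub, and call the second of these edges a \emph{chord}. Each star is a probe. Finally, join every unused vertex among the first $k_0$ of an arm to that arm's $h_1$.

\emph{Step 4: algebraic connectivity.} Let $f$ be a vector with $f_o=0$. In each arm write $z_b=f_{h_b}$, so that $z_{q+1}=0$. Let $\tilde f$ equal $z_b$ on block $b$, equal $z_1$ on the first $k_0$ vertices of the arm, and vanish elsewhere. Compare each vertex with the hub whose value it receives, passing through the center in the case of a star. This gives
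\begin{equation}\label{approx}
\|f-\tilde f\|_2^2\le50M^2f^TLf .
\end{equation}

We bound $\tilde f$ as in the usual proof of Hardy's inequality. By \eqref{growth}, the contribution $X$ of one arm to $\|\tilde f\|_2^2$ satisfies
\[
X=\sum_bk_b(z_b^2-z_{b+1}^2)\le\frac{2+O(\eta)}\eta\sum_bm_b|z_b|\,|z_b-z_{b+1}|\le\frac{2+O(\eta)}\eta\Big(X\sum_bm_b(z_b-z_{b+1})^2\Big)^{1/2}.
\]
Each connector of block $b$ contributes at least $(z_b-z_{b+1})^2/2$ to $f^TLf$. Hence $\|\tilde f\|_2^2\le8M^4(1+O(\eta))f^TLf$. The triangle inequality, \eqref{approx} and the Courant--Fischer theorem now give
\[
\lambda_2\ge\frac{1-O(1/M)}{8M^4}.
\]
Put $\kappa_0=(1-1/M)\Sigma/\pi$. By \eqref{length} and $M\ge F$, we have $\kappa_0\lambda_2\ge F/\pi-O(\ln F)$. It remains to exclude stable fixed points for $\kappa\le\kappa_0$.

\emph{Step 5: the phase drop across a link.} Suppose $\theta$ is such a fixed point. Applying \eqref{probe} to a star gives $2\kappa\ge25wM^2$.

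Fix a block $b$ of the positive arm. The negative arm is treated identically after changing the signs of $\theta$ and $\omega$. Rotate so that, modulo $2\pi$, the hubs $h_b$ and $h_{b+1}$ have phases $\alpha$ and $-\alpha$, with $|\alpha|\le\pi/2$. A connector $v$ with phase $\psi_v$ satisfies
\[
\omega_v=2\kappa\cos\alpha\,\sin\psi_v .
\]
Thus $\cos\alpha>0$ and $\sin\psi_v>0$. Also $\cos\psi_v\ge0$, by \eqref{cutcos} with $S=\{v\}$. The averages $\bar s$ and $\bar c$ of $\sin\psi_v$ and $\cos\psi_v$ over the connectors therefore satisfy $\bar s+\bar c\ge1$.

Let $S$ consist of the first $k_b$ vertices of the arm, and let $S'$ be $S$ without the connectors of block $b$. Both sets have total frequency $U_{k_b}(1+O(\eta))$. Apart from chords, the edges leaving $S$ have phase differences $\psi_v+\alpha$, and those leaving $S'$ have phase differences $\alpha-\psi_v$. The chords together carry a flow of at most $4M^3\kappa\le12M^8=12\eta T$. Averaging \eqref{cutsin} for $S$ and $S'$, we get
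\begin{equation}\label{link}
\bar c\,\sin\alpha=\frac{d_b}{2\kappa}\,(1+O(\eta)).
\end{equation}
In particular $\alpha>0$.

If $\alpha\le\pi/4$, then $\bar s\le w/\kappa\le\eta$. If $\alpha>\pi/4$, we use \eqref{cutcos} for $S$, which gives
\[
\bar s\sin\alpha\le\bar c\cos\alpha+\frac{4M^3}{m_b-1}.
\]
In both cases $\bar s\le\bar c+\eta$, and so $(1-\eta)/2\le\bar c\le1$. Since $2\sin\alpha\le2\alpha\le\pi\sin\alpha$, equation \eqref{link} yields
\begin{equation}\label{drop}
(1-1/M)\,d_b/\kappa\le2\alpha\le4d_b/\kappa .
\end{equation}

\emph{Step 6: a probe fails to lock.} Add up the drops $2\alpha$ along the chain, starting at $h_1^+$. By \eqref{drop}, their total is at least $(1-1/M)\Sigma/\kappa\ge\pi$, and each stretch adds at most $24wM^2/\kappa$. So at some marked hub the accumulated drop $\Delta$ satisfies $0\le\Delta-\pi\le24wM^2/\kappa$. For the corresponding star, \eqref{probe} gives
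\[
25wM^2\le2\kappa|\cos(\Delta/2)|\le24wM^2 .
\]
This contradiction proves the first assertion.

\emph{Step 7: the weighted graph.} Modify each block as follows. Keep a connector of largest absolute frequency, and give its two edges weight $\eta/8$. Delete the edges from the other connectors to $h_{b+1}$. Join $h_b$ to $h_{b+1}$ by an edge of weight $m_b/2$. The estimates of Step 4 remain valid, with the new edge in place of the connectors.

Consider any fixed point with $\kappa\le\kappa_0$. Equation \eqref{cutsin} for $S$ now gives
\[
\kappa\sin2\alpha=d_b(1+O(\eta))\le3\bar u_b/\eta .
\]
The retained connector is a probe, so $\kappa\cos\alpha\ge4\bar u_b/\eta$. Hence $0<\sin\alpha\le3/8$, and $0<2\alpha<\pi/2$. The last display then implies \eqref{drop}, with no appeal to stability, and Step 6 applies.
\end{proof}

\begin{corollary}\label{sharp}
Let $\Phi(\omega)$ be the supremum of $K_L\lambda_2/N$ over connected graphs on the $N$ oscillators, taken either over weighted or over unweighted graphs. For an absolute constant $c>0$,
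\[
cF\le\Phi(\omega)\le F,\qquad\Phi(\omega)=\frac F\pi+O\Big(\rho\ln\frac{2F}\rho\Big).
\]
As $N\to\infty$, the supremum of $\Phi$ over frequency vectors of spread $\rho$ is
\[
\frac\rho{4\pi}\ln N+O(\rho\ln\ln N).
\]
\end{corollary}

\begin{proof}
Theorem~\ref{upper} gives the upper bounds, and Theorem~\ref{lower} gives the lower bounds when $F/\rho$ is large. When $F/\rho$ is bounded, the complete graph gives $\Phi\ge\rho/2$, which suffices.

For the last claim, the upper bound follows from \eqref{Flog}. For the lower bound, take $\lfloor N/2\rfloor$ frequencies equal to each of $\pm\rho/2$, with one zero if $N$ is odd. Then $F=\rho\sum_{k\le N/2}(\sqrt k-\sqrt{k-1})^2\ge\frac\rho4\ln(N/2)$.
\end{proof}

\begin{remark}
No condition of the form $\Lambda\ge C\rho$ with $C$ independent of $N$ can therefore guarantee locking. This rules out the algebraic connectivity condition in the infinity norm suggested in \cite{DCB}.
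\end{remark}

\subsection{Bounds in terms of the linearized flow}

On a tree the critical coupling is $N\|B^TL^\#\omega\|_\infty$ \cite{JMB,DCB}. The conjecture of \cite{DCB} says that this formula is nearly right on every graph. To find its worst-case error we again minimize $E$ under constraints, now imposed on the edges. The convex case, with differences at most $\pi/2$, is familiar from \cite{DLC}.

Let $\ell$ be the length of a longest cycle of the graph, with $\ell=2$ for a tree. For $0<\epsilon<1$ define
\[
h_\ell(\epsilon)=\max\Big\{\sum_{i=1}^{\ell-1}\arcsin t_i\ :\ |t_i|\le\epsilon,\ \Big|\sum_it_i\Big|\le\epsilon\Big\}\ \ge\ \arcsin\epsilon .
\]
For $|t|\le\epsilon$ we have $\arcsin t=t+t^3/6+O(\epsilon^5)$. Also $4t^3\le3\epsilon^2t+\epsilon^3$, because $(\epsilon-t)(2t+\epsilon)^2\ge0$. Equality holds for each entry of the triple $(\epsilon,-\epsilon/2,-\epsilon/2)$, which sums to zero and can be repeated. Hence
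\begin{equation}\label{h}
h_\ell(\epsilon)=\ell\epsilon^3/24+O(\epsilon+\ell\epsilon^5).
\end{equation}

\begin{theorem}\label{flow}
Consider \eqref{model} on any connected weighted graph, and let $\epsilon=\|B^TL^\#\omega\|_\infty/\kappa$. If $\epsilon<1$ and $h_\ell(\epsilon)+\arcsin\epsilon<\pi$, there is a stable fixed point with $\|B^T\theta\|_\infty\le h_\ell(\epsilon)$. Consequently, as $\ell\to\infty$,
\begin{equation}\label{cube}
\frac{K_L}{N\|B^TL^\#\omega\|_\infty}\le(1+o(1))\Big(\frac\ell{24\pi}\Big)^{1/3}.
\end{equation}
There are weighted graphs with $\ell\sim N\to\infty$, and frequencies on them, for which \eqref{cube} is an asymptotic equality.
\end{theorem}

\begin{proof}
Put $y=B^TL^\#\omega/\kappa$, so that $BAy=\omega/\kappa$. Choose $\gamma$ with $h_\ell(\epsilon)<\gamma<\pi-\arcsin\epsilon$. Minimize $E$ over $\theta\perp\one$ subject to $\|\phi\|_\infty\le\gamma$, where $\phi=B^T\theta$. The constraints are linear, so there are multipliers $\nu_e$ with
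\[
B(A\sin\phi+\nu)=\omega/\kappa,\qquad\nu_e\phi_e\ge0,\qquad\nu_e=0\ \text{ if }|\phi_e|<\gamma .
\]
Thus $f=A(\sin\phi-y)+\nu$ is a circulation. By the choice of $\gamma$, for either orientation of an edge $e$,
\[
\phi_e>\arcsin\epsilon\ \Longrightarrow\ f_e>0,\qquad\qquad\phi_e\le\arcsin y_e\ \Longrightarrow\ f_e\le0 .
\]

Suppose $\phi_e>\arcsin\epsilon$. Then $f_e>0$, so $e$ lies on a directed cycle along which $f$ is positive. Both $\phi$ and $y$ sum to zero around this cycle. Summing over its other edges $e'$, of which there are at most $\ell-1$, we obtain
\[
\phi_e=-\sum_{e'}\phi_{e'}<\sum_{e'}\arcsin(-y_{e'})\le h_\ell(\epsilon).
\]
Hence $\|\phi\|_\infty\le h_\ell(\epsilon)<\gamma$, and the minimizer is a local minimum of $E$. The bound \eqref{cube} follows from \eqref{h}.

For sharpness, take a path on $0,1,\dots,3n^2$ with unit weights. For $1\le i\le n$, join a new vertex $p_i$ to $0$ and to $3i^2$ by edges of small weight $a$. Then $N=3n^2+n+1$ and $\ell\ge3n^2+2$. Let $\xi$ take the periodic values $0,1,\frac12,0,1,\frac12,\dots$ along the path and the value $1$ at each $p_i$. Put $\omega=L\xi$. Then $\|B^TL^\#\omega\|_\infty=1$, $\epsilon=1/\kappa$, and each $p_i$ has frequency $2a$.

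Suppose a stable fixed point exists for some $\epsilon\ge\epsilon_0:=(8\pi/n^2)^{1/3}$. By \eqref{probe},
\begin{equation}\label{need}
\Big|\cos\frac{\theta_{3i^2}-\theta_0}2\Big|\ge\epsilon\qquad(1\le i\le n).
\end{equation}
In particular $\epsilon\le1$. Applying \eqref{cutsin} and \eqref{cutcos} to $\{0,\dots,k\}$ gives
\[
\sin(\theta_{k+1}-\theta_k)=\epsilon(\xi_{k+1}-\xi_k)+O(na),\qquad\cos(\theta_{k+1}-\theta_k)\ge-2na .
\]
Keep $n$ fixed and let $a\to0$. Then, modulo $2\pi$ and uniformly for $\epsilon\in[\epsilon_0,1]$,
\[
\theta_{3i^2}-\theta_0=i^2\tau+o(1),\qquad\tau=\arcsin\epsilon-2\arcsin(\epsilon/2).
\]
The Taylor coefficients of $\tau$ are nonnegative, so $\epsilon^3/8\le\tau\le\pi\epsilon^3/6$. Thus $\tau<\pi\le n^2\tau$. For the least $i$ with $i^2\tau\ge\pi$,
\[
i^2\tau-(i-1)^2\tau<2\sqrt{\pi\tau}+\tau<3.2\,\epsilon .
\]
One of $i^2\tau$ and $(i-1)^2\tau$ is therefore within $1.6\epsilon$ of $\pi$. For that index the left side of \eqref{need} is at most $0.8\epsilon+o(1)$, a contradiction when $a$ is small. So no stable fixed point exists for any $\kappa\le1/\epsilon_0$, and $1/\epsilon_0\sim(N/24\pi)^{1/3}$.
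\end{proof}

\begin{remark}
The ratio in \eqref{cube} is also unbounded on unweighted graphs. In the example above, replace each path vertex by a clique of size $m$. Join consecutive cliques completely, and join $p_i$ to every vertex of its two cliques. Extend $\xi$ to be constant on cliques, and put $\omega=L\xi$.

At a stable fixed point the phases in a clique agree, by the twin-vertex argument known for identical oscillators \cite{CM}. Indeed, let $Z$ be the sum of $e^{\mathrm i\theta_k}$ over the common closed neighborhood of the clique. For $j$ in the clique, the numbers $Ze^{-\mathrm i\theta_j}$ have the same modulus and the same imaginary part $-\omega_j/\kappa$. Their real parts are at least $1$ by \eqref{cutcos}, so they coincide. On states that are constant on cliques, $E$ equals, up to a constant, $m^2$ times the potential of the weighted example with $a=1/m$. For large $m$ there is thus no stable fixed point with $\kappa\le1/\epsilon_0$.
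\end{remark}

\begin{remark}
If phase differences across edges must be at most $\pi/2$, then $h_\ell$ gives the exact constant for every $\ell$. Theorem~\ref{flow} provides such a state when $h_\ell(\epsilon)\le\pi/2$. If $h_\ell(\epsilon)>\pi/2$, scale a maximizer $t$ so that $\sum\arcsin t_i\in(\pi/2,\pi)$. Take a ring with $\ell-1$ unit edges on which $y=t$, closed by an edge of weight $a\to0$. In a state of the required kind, \eqref{cutsin} forces the differences $\arcsin t_i+o(1)$ on the unit edges, and the last edge then violates the limit. By \eqref{h}, the resulting constant is asymptotic to $(12\pi/\ell)^{1/3}$.
\end{remark}

\section{Concluding remarks}

We have shown that the best bound of the form $K_L\le N\Phi(\omega)/\lambda_2$ is governed by the explicit quantity $F$. It is of order $F$ for every frequency vector and asymptotic to $F/\pi$ when $F/\rho$ is large. For bounded frequencies a factor $\ln N$ is both sufficient and necessary. We have also found the asymptotically exact worst-case loss of the linear test, which grows like the cube root of the length of the longest cycle.

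These are worst-case statements. On a particular network, certificates that use more of its structure \cite{JB,NC,Bac} may be sharper. The second-order term of $\Phi$ remains open: our bounds place it between $-C\rho\ln(2F/\rho)$ and $2\rho$. So does the growth rate in $N$ of the ratio \eqref{cube} on unweighted graphs. Finally, our stability results are local, and we have not estimated basins of attraction.

\end{document}
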